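\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pn}{\mathbb{P}^{n-1}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\hu}{\widehat{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclic cohomology of the universal pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cade and Yang attached to a pencil $A(z)=z_1A_1+\cdots+z_nA_n$ in a topological algebra a map $\kappa$ from the cyclic cohomology of the algebra to the de Rham cohomology of the projective resolvent set. This paper computes $\kappa$ completely for the universal pencil which is invertible over a given Stein open set $U\subset\pn$. Apart from a correction caused by the unit, the periodic cyclic cohomology of the universal algebra is isomorphic to the reduced cohomology of $U$, and every closed holomorphic form of positive degree on $U$ is the value of $\kappa$ at a cyclic cocycle. This gives the exact range of $\kappa$ and a noncommutative Arnold--Brieskorn theorem. When $U$ is the resolvent set of a tuple in a Banach algebra, we show that in each degree above one the whole range is attained in a Banach algebra if and only if it is finite dimensional.
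\end{abstract}
\maketitle

\section{Introduction}

A useful joint spectrum should relate the algebra of a tuple to the geometry of a set. For a tuple $A=(A_1,\dots,A_n)$ in a unital algebra $\bb$, commuting or not, Yang [Ya] introduced the {\em projective spectrum} $P(A)$, the set of $z\in\cc^n$ at which $A(z)=z_1A_1+\cdots+z_nA_n$ has no inverse. Its complement $P^c(A)$ is a cone over a set $p^c(A)\subset\pn$, with projection $\pi$, and it carries the form $\omega_A=A^{-1}(z)dA(z)$. The main theorem of Cade and Yang [CY] says that $\kappa(\phi)=\phi(\omega_A,\dots,\omega_A)$ defines a map
\[\kappa:\ HC^p(\bb)\longrightarrow H^{p+1}(P^c(A),\cc),\qquad p\geq0,\]
and likewise with an entire function in place of $A(z)$. It does not say which classes are reached, or which cocycles are lost. Later work has used $\omega_A$ to construct metrics [DY] and to find classes in particular examples [LW], but we know of no general result on the range or the kernel of $\kappa$. Two examples show what is at stake.

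\begin{exam}
For commuting matrices $P(A)$ is a hyperplane arrangement. If $\bb$ is the algebra they generate, then by the Arnold--Brieskorn theorem {\rm [Br]} the range of $\kappa$ generates the ring $H^*(P^c(A),\cc)$. Yang asked in {\rm [Ya]} whether $\omega_A$ captures the whole cohomology for other Banach algebras.
\end{exam}

\begin{exam}\label{cubic}
For three generic $3\times3$ matrices, $p^c(A)$ is the complement of a smooth plane cubic, and $H^2(P^c(A),\cc)\cong\cc^2$. But $HC^1(M_3(\cc))=0$ and $H^1(P^c(A),\cc)\cong\cc$. So neither $\kappa$ nor products of its values give a nonzero class of degree two.
\end{exam}

We show that this failure is caused by the choice of the algebra. For a Stein open set $U\subset\pn$, such as $p^c(A)$ for a tuple in a Banach algebra, let $\rr(U)$ be the universal topological algebra generated by a pencil and its resolvents over $U$. Let $c\in H^2(U,\cc)$ be the hyperplane class, suitably scaled. Our main result (Theorem \ref{main}) is that for $p\geq1$
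\begin{equation}\label{HC}
HC^p(\rr(U))\cong
\begin{cases}
\widetilde H^{\rm ev}(U,\cc)\big/\cc(c+c^2+\cdots), & p \text{ odd},\\
H^{\rm odd}(U,\cc), & p\text{ even},\ c\neq0,\\
H^{\rm odd}(U,\cc)\oplus\cc, & p\text{ even},\ c=0,
\end{cases}
\end{equation}
and that, up to a nonzero constant, $\kappa$ takes a class to the pull-back by $\pi$ of its component of degree $p+1$. It follows that for $p\geq 1$ the range of $\kappa$ lies in $\pi^*H^{p+1}(p^c(A),\cc)$ for every tuple in a Banach algebra, and equals this space for a universal tuple with the same spectrum. For entire functions the corresponding statement is that $\kappa$ becomes surjective in every degree (Corollary \ref{entire}).

Theorem \ref{banach} determines how much of this range can be reached inside Banach algebras: any countable set of classes can, and the whole range can exactly when it is finite dimensional. Hence the conclusion of Example 1.1 holds for every tuple of matrices, once it is lifted to a suitable Banach algebra without changing its spectrum. Our description of the kernel concerns $\rr(U)$ only. We do not claim that the coboundaries it produces are bounded on a Banach algebra.

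Several tools have earlier sources. Localizations of free algebras entered spectral theory with Taylor [Ta]. Describing functionals by their values on resolvents is the idea of Voiculescu's duality transform [Vo], and the cancellation rules of Section 3 are a form of the difference-differential calculus of [KV]. The reduction to degrees $0$ and $1$, and the filtration and dimension shifting in Section 4, are modeled on Quillen [Qu] and Cuntz and Quillen [CQ]. Section 5 uses linearization by Schur complements, which is classical in one variable [GKL, Mi].

\section{Preliminaries}

Throughout, $n\geq2$ and $V=\cc^n$. The set $U\subset\pn$ is open, nonempty and Stein, but need not be connected. We let $\pi:\hu\to U$ be its cone in $V\setminus\{0\}$, and fix $o\in\hu$. Cohomology has complex coefficients unless others are shown. In $\widetilde H^{\rm ev}(U)$ the part of degree zero consists of the locally constant functions vanishing at $\pi(o)$. We use freely Cartan's Theorems A and B, and the fact that the spaces $\Omega^q(U)$ of holomorphic forms compute $H^*(U)$ (cf. [Ho]).

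Algebras are unital and locally convex with jointly continuous product, and cochains are continuous. We recall some facts from [Co]. For a functional $\lambda$ one has $b\lambda(x,y)=\lambda(xy-yx)$. A Hochschild $1$-cocycle is a bilinear functional with
\begin{equation}\label{cocycle}
\psi(x,yu)=\psi(xy,u)+\psi(ux,y).
\end{equation}
Then $\psi(x,1)=0$, and $B\psi:=\psi(1,\cdot)$ is a trace vanishing at $1$. The cocycle $\psi$ is cyclic if and only if $B\psi=0$. There is an exact sequence
\begin{equation}\label{SBI}
HH^{p+1}\stackrel{B}{\longrightarrow}HC^p\stackrel{S}{\longrightarrow}HC^{p+2}\longrightarrow HH^{p+2}.
\end{equation}
Up to nonzero constants, which we drop, a trace $\tau$ and a cyclic $1$-cocycle $\psi$ satisfy
\begin{align*}
S^k\tau(x_0,\dots,x_{2k})&=\tau(x_0\cdots x_{2k}),\\
S^{k-1}\psi(x_0,\dots,x_{2k-1})&=\sum_{i\ \rm odd}\psi(x_{i+1}\cdots x_{2k-1}x_0\cdots x_{i-1},\,x_i).
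\end{align*}

Let $a(z)$ be a linear pencil with a holomorphic inverse $r(z)$ on $\hu$, and let $\omega=r\,da$. Then $dr=-\omega r$ and $d\omega^{2k-1}=-\omega^{2k}$. For a Hochschild $1$-cocycle set
\[e_0(\psi)=\psi(r,a),\qquad e_k(\psi)=\psi(\omega^{2k-1},\omega)\quad(k\geq1).\]
For traces and cyclic $1$-cocycles the formulas above give
\begin{equation}\label{kS}
\kappa(S^k\tau)=\tau(\omega^{2k+1}),\qquad \kappa(S^{k-1}\psi)=k\,e_k(\psi).
\end{equation}
All these forms are invariant under $\cc^\times$. Let $\iota$ be contraction with the Euler field, so that $\iota\omega=1$. We identify forms on $U$ with invariant forms on $\hu$ annihilated by $\iota$. If $\theta$ is an invariant $1$-form with $\iota\theta=1$, for instance $\partial\log|z|^2$, then $d\theta$ is a form on $U$. The class $c=-[d\theta]$ does not depend on $\theta$, and it is a nonzero constant times the hyperplane class.

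\begin{lem}\label{ident}
For a functional $\lambda$, a Hochschild $1$-cocycle $\psi$ and $k\geq1$,
\begin{gather*}
e_0(b\lambda)=0,\qquad e_k(b\lambda)=2\lambda(\omega^{2k})=-2\,d\lambda(\omega^{2k-1}),\qquad \iota\lambda(\omega^{2k-1})=\lambda(\omega^{2k-2}),\\
\iota e_k(\psi)=de_{k-1}(\psi)=\tfrac{1}{2k-1}B\psi(\omega^{2k-1}).
\end{gather*}
\end{lem}
\begin{proof}
The first line is immediate. Each member of the second line equals $\psi(\omega^{2k-2},\omega)$. For the first member this holds because $\psi(\cdot,1)=0$, and for the third it follows by repeated use of (\ref{cocycle}). For the second, when $k\geq2$, (\ref{cocycle}) gives
\[de_{k-1}(\psi)=-\psi(\omega^{2k-2},\omega)+\psi(\omega^{2k-3},\omega^2)=\psi(\omega^{2k-2},\omega).\]
Finally (\ref{cocycle}) implies $\psi(x,r)=-\psi(rxr,a)$, so
$\psi(1,\omega)=\psi(r,da)+\psi(dr,a)=de_0(\psi)$.
\end{proof}

In particular, $e_k(\psi)$ is a closed form on $U$ when $\psi$ is cyclic. For a trace $\tau$, the form $\tau(\omega^{2k+1})$ is closed, and it is a form on $U$ if $k\geq1$ or $\tau(1)=0$.

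\begin{lem}\label{descent}
The forms $B\psi(\omega^{2k-1})$ are exact on $U$, and $[e_k(b\lambda)]=2\lambda(1)c^k$ in $H^{2k}(U)$, for all $k\geq1$.
\end{lem}
\begin{proof}
Suppose that $\gamma_0,\gamma_1,\dots$ are invariant forms with $\iota\gamma_0=0$ and $\iota\gamma_k=\pm d\gamma_{k-1}$. If $d\gamma_{k-1}=d\xi$ with $\xi$ a form on $U$, then $\iota d(\theta\wedge\xi)=-d\xi$, so $\gamma_k\pm d(\theta\wedge\xi)$ is a form on $U$. By induction every $d\gamma_k$ is exact on $U$. This applies to $\gamma_k=e_k(\psi)$, and to $\gamma_k=\lambda(\omega^{2k+1})$ if $\lambda(1)=0$.

If $\lambda(1)=1$, keep the latter $\gamma_k$ and take $\theta=\gamma_0$. Then $\gamma_k+\theta\wedge d\gamma_{k-1}$ is a form on $U$. Hence $[d\gamma_k]=c\,[d\gamma_{k-1}]$, and $[\lambda(\omega^{2k})]=-[d\gamma_{k-1}]=c^k$.
\end{proof}

\begin{exam}\label{stein}
Let $A$ be a tuple in a Banach algebra $\bb$ with $p^c(A)\neq\emptyset$, and let $R(z)=A(z)^{-1}$. Choose countably many $\lambda$ in the unit ball of $\bb^*$ which norm the span of the values of $R$. List the functions $z_i\lambda(R(z))$ on $p^c(A)$ as $h_1,h_2,\dots$. They separate points and give local coordinates, since their quotients include the $z_i/z_j$. The function
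\[\rho=\sup_s|h_s|=|z|_\infty\|R(z)\|\]
is continuous and has compact sublevel sets. So $p^c(A)$ is Stein.
\end{exam}

\section{A universal algebra}

Replacing $A(z)$ by $A(o)^{-1}A(z)$ changes neither $P(A)$ nor $\omega_A$. This explains the normalization in the next definition.

\begin{defn}
The algebra $\rr=\rr(U)$ has generators $a(v)$, linear in $v\in V$, and $r(w)$, $w\in\hu$, with relations $a(o)=1$ and $a(w)r(w)=r(w)a(w)=1$. A word is a product $r(w_0)a(v_1)r(w_1)\cdots a(v_k)r(w_k)$. Fix an exhaustion of $\hu$ by compact sets $K_m\ni o$, and let $W_m$ be the set of words with $k\leq m$, $|v_i|\leq m$ and $w_i\in K_m$. The topology of $\rr$ is given by all seminorms which are bounded on every $W_m$.
\end{defn}

Words span $\rr$, since $a(o)=r(o)=1$. A multilinear map on $\rr$ which is bounded on each $W_m\times\cdots\times W_m$ is jointly continuous. Indeed, if $C_m\geq1$ are bounds for it in a given seminorm, then it is bounded by $1$ when all arguments lie in the absolutely convex hull of $\bigcup_m W_m/C_m$. In particular the product is continuous. The identity $r(w)-r(w')=r(w)a(w'-w)r(w')$ shows that $r$ is holomorphic. So a cochain is continuous if and only if it is holomorphic on words. One may replace $\rr$ by its Hausdorff completion, which has the same cochains.

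If $A$ is a tuple in a Banach algebra $\bb$ and $U=p^c(A)$, then $a(v)\mapsto A(o)^{-1}A(v)$ defines a continuous homomorphism $\rr\to\bb$ taking $\omega$ to $\omega_A$. Hence the pencils $a$ and $A$ have the same projective spectrum, and the map $\kappa$ of $A$ factors through $HC^*(\rr)$.

\begin{lem}\label{free}
Let $E$ be an $\rr$-bimodule. Every linear map $V/\cc o\to E$ is of the form $v\mapsto\delta a(v)$ for a unique derivation $\delta:\rr\to E$. Moreover, $S:HC^p(\rr)\to HC^{p+2}(\rr)$ is bijective for $p\geq1$, and for $p=0$ it is surjective with kernel $\{B\psi\}$.
\end{lem}
\begin{proof}
Derivations correspond to multiplicative sections of the square-zero extension $\rr\oplus E\to\rr$, in which every lift of an invertible element is invertible. This proves the first claim.

Take $E=\rr\otimes(V/\cc o)\otimes\rr$ and $\delta a(v)=1\otimes v\otimes1$. Map $E$ to $\rr\otimes\rr$ by $x\otimes v\otimes y\mapsto xa(v)\otimes y-x\otimes a(v)y$. The complex $0\to E\to\rr\otimes\rr\to\rr\to0$ is contracted by $x\mapsto x\otimes1$ and $x\otimes y\mapsto-x\,\delta y$. These maps are continuous for the projective tensor topologies, since $\delta$ is bounded on each $W_m$ by the Leibniz rule. Comparing this free resolution with the bar resolution gives $HH^p(\rr)=0$ for $p\geq2$. Now use (\ref{SBI}).
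\end{proof}

We next describe functionals by holomorphic functions. A {\em string} is a finite sequence whose entries are alternately points $w\in\hu$ and vectors $v\in V$. It has type $ww$, $wv$ or $vw$ according to its first and last entries. Functions of strings will always be holomorphic, linear in each $v$, and homogeneous of degree $-1$ in each $w$. If there are $k$ entries $w$, such functions are sections of a vector bundle on $U^k$.

A {\em cancelling family} of a given type is a sequence $F_1,F_2,\dots$ of such functions, $F_k$ having $k$ entries $w$, with the following property: if two adjacent entries of a string are equal, deleting both does not change the value. The empty string has value $0$.

\begin{lem}\label{strings}
Evaluate functionals on strings by replacing $w$ with $r(w)$ and $v$ with $a(v)$, and multiplying. This identifies the dual $\rr'$ with the cancelling families of type $ww$. It identifies $\{\lambda\in\rr':\lambda(1)=0\}$ with those of type $wv$, and also with those of type $vw$.
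\end{lem}
\begin{proof}
Consider the vector space spanned by the strings of type $ww$, modulo linearity in the $v$'s and cancellation. Concatenation, with the vector $o$ inserted in between, makes it an algebra with unit $(o)$. The elements $(o,v,o)$ and $(w)$ satisfy the relations of $a(v)$ and $r(w)$, and each word in them is the corresponding string. So this algebra is $\rr$, which proves the first claim.

If $F$ has type $wv$, then setting the last entry equal to $o$ gives a family of type $ww$, hence a functional $\lambda$. We have $\lambda(1)=F(o,o)=0$ and
$\lambda(\cdots r(w)a(v))=F(\dots,w,v,o,o)=F(\dots,w,v)$. The type $vw$ is symmetric.
\end{proof}

\begin{lem}\label{extend}
Every finite sequence $F_1,\dots,F_k$ which obeys the cancellation rule extends to a cancelling family.
\end{lem}
\begin{proof}
By symmetry we may assume that the strings begin $w_0,v_1,w_1,\dots$. We need $F_{k+1}$ with prescribed values at $v_i=w_{i-1}$, and at $v_i=w_i$ when $w_i$ exists. Any two of these prescriptions agree where both apply. For disjoint pairs of entries both give $F_{k-1}$, and for overlapping pairs the two deletions give the same string. Two local solutions differ by a section of a fixed coherent sheaf on $U^{k+1}$. So by Theorem B it suffices to solve the problem near a given point of $U^{k+1}$.

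Choose a linear form $\ell$ which vanishes at none of the $k+1$ components of this point, and normalize $\ell(w_i)=1$. Suppose that $F$ meets the conditions on $v_1,\dots,v_{i-1}$. Let $P$ and $Q$ be the prescribed values minus the values of $F$, at $v_i=w_{i-1}$ and at $v_i=w_i$ respectively. They agree when $w_{i-1}=w_i$. They vanish under the substitutions for $v_1,\dots,v_{i-1}$, none of which involves $w_i$. We can therefore write $Q-P=D(w_i-w_{i-1})$, where $D(v)$ is linear in $v\in\ker\ell$, is holomorphic in all the variables, and vanishes under the same substitutions. Indeed, if $w_{i-1}=w_i$ at the given point, integrate the derivative of $Q-P$ in $w_i$ along the segment from $w_{i-1}$ to $w_i$. Otherwise take $D(v)=(Q-P)\mu(v)/\mu(w_i-w_{i-1})$ with a suitable linear form $\mu$. Then
\[F+\ell(v_i)P+D\big(v_i-\ell(v_i)w_{i-1}\big)\]
meets the conditions on $v_1,\dots,v_i$. If $v_i$ is the last entry, omit $Q$ and $D$.
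\end{proof}

\section{A cohomological isomorphism}

We will work with continuous bilinear functionals $G$ on $\rr\times V$. The components of $G$ are
\[G_k(w_0,v_1,\dots,w_{k-1},v_k)=G\big(r(w_0)a(v_1)\cdots r(w_{k-1}),\,v_k\big),\qquad k\geq1.\]
We say that $G$ has {\em order} $\geq k$ if $G_i=0$ for $i<k$. For a functional with $\lambda(1)=0$, and only for such functionals, we write
\[\lambda^R(x,v)=\lambda(xa(v)),\qquad\lambda^L(x,v)=\lambda(a(v)x).\]
The order of a trace $\tau$ with $\tau(1)=0$ is that of $\tau^R=\tau^L$. By Lemma \ref{strings}, a series of $G$'s whose orders tend to infinity can be summed componentwise. If its terms all have the form $\lambda^R$, or all have the form $\lambda^L$, then so does the sum.

Four operations on functions of strings will be needed. Put
\begin{align*}
(tF)(w_0,v_1,\dots,w_{k-1},v_k)&=F(w_1,v_2,\dots,w_{k-1},v_k,w_0,v_1),\\
(jF)(w_0,v_1,\dots,w_{k-1},v_k)&=F(w_0,v_1,\dots,w_{k-1},v_k,w_0,w_0).
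\end{align*}
To define the form $\sigma(F)$ on $\hu$, apply $-d$ in each variable $w_i$ except the last, set all $w_i=z$ and all $v_i=dz$, and multiply the differentials in the order of the string. The form $\eps(F)$ is defined in the same way, except that the last $v$ is set equal to $z$. Since $\omega^2=-dr\,da$,
\[\sigma(G_k)=G(\omega^{2k-2}r,dz),\qquad\eps(G_{k+1})=G(\omega^{2k}r,z).\]
In particular $\sigma(\lambda^R_k)=\lambda(\omega^{2k-1})$.

By Lemma \ref{free}, applied to the algebraic dual of $\rr$, there is a Hochschild $1$-cocycle $\psi_G$ with
\[\psi_G(x,a(v))=G(x,v)-G(a(v)x,o).\]
It is continuous by the Leibniz rule. Every Hochschild $1$-cocycle $\psi$ arises in this way, from $G(x,v)=\psi(x,a(v))$. Also $\psi_{\lambda^R}=b\lambda$ and $\psi_{\lambda^L}=0$.

\begin{lem}\label{formulas}
We have $e_0(\psi_G)=\eps(G_1)-G_1(o,o)$, and for $k\geq1$
\begin{align}
e_k(\psi_G)&=\eps(G_{k+1})-d\sigma(G_k),\label{eG}\\
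(B\psi_G)^R_k&=(1+t+\cdots+t^{k-1})(G_k-jG_{k+1}).\label{BG}
\end{align}
\end{lem}
\begin{proof}
The first formula is immediate. For $y=r(w)a(v)$, the identity (\ref{cocycle}) gives
\[\psi_G(x,y)=\psi_G(xr(w),a(v))-\psi_G(yxr(w),a(w))=G(xr(w),v)-G(yxr(w),w).\]
Taking $x=\omega^{2k-1}$ and $y=\omega$, and noting the sign from moving $y$ past $x$, we get $e_k(\psi_G)=G(\omega^{2k-1}r,dz)+G(\omega^{2k}r,z)$. This is (\ref{eG}). For (\ref{BG}), observe that $\psi_G(1,y_1\cdots y_k)$ is the sum of $\psi_G(y_2\cdots y_k,y_1)$ over the cyclic permutations of the $y_i$.
\end{proof}

We now study leading terms. For $k\geq0$ let $\mathcal G_k$ be the coherent sheaf on $U^{k+1}$ of functions $F(w_0,v_1,\dots,w_k,v_{k+1})$ which vanish whenever $v_i=w_{i-1}$ or $v_i=w_i$ for some $i\leq k$. Let $\mathcal G_k^R$ and $\mathcal G_k^L$ be the subsheaves of those which also vanish at $v_{k+1}=w_k$ and at $v_{k+1}=w_0$, respectively. Set
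\[\mathcal M_k=\mathcal G_k/(\mathcal G_k^R+\mathcal G_k^L),\qquad\mathcal Z_{k+1}=\mathcal G_k^R\cap\mathcal G_k^L,\]
and let $M_k$ and $Z_{k+1}$ be their spaces of global sections. Then $t$ acts on $Z_k$ with $t^k=1$, and $j$ induces a map $M_k\to Z_k$ for $k\geq1$. We put $j=0$ on $M_0$. The next lemma is where the differential forms come from.

\begin{lem}\label{local}
For $k\geq0$, $\eps$ induces a map $M_k\to\Omega^{2k}(U)$ whose restriction to $\ker j$ is bijective. For $k\geq1$ the sequence
\[M_k\stackrel{j}{\longrightarrow}Z_k\stackrel{\sigma}{\longrightarrow}\Omega^{2k-1}(U)\longrightarrow0\]
is exact, and $\sigma t=\sigma$ on $Z_k$.
\end{lem}
\begin{proof}
The case $k=0$ is clear, since $\eps(F)=F(z,z)$. Let $k\geq1$. By Theorem B it suffices to prove the statements for sheaves, with the forms placed on the diagonal of $U^k$.

Work in a chart $\ell(w_i)=1$ containing all the points. Put $T=\ker\ell$, $x_i=w_i-w_{i-1}\in T$ and $s=x_1+\cdots+x_k$. A function vanishing at $v_i=w_{i-1}$ is determined by its restriction to $v_i\in T$, and the condition at $v_i=w_i$ becomes vanishing at $v_i=x_i$. Let $\mathcal N_k$ be the sheaf of functions, multilinear in $v_1,\dots,v_k\in T$, which vanish whenever some $v_i=x_i$. Evaluation at $v_{k+1}=w_k$ identifies $\mathcal G_k/\mathcal G_k^R$ with $\mathcal N_k$. It takes $\mathcal G_k^L$ onto $(s)\mathcal N_k$, where $(s)$ is the ideal of the components of $s=w_k-w_0$. Thus $\mathcal M_k=\mathcal N_k/(s)\mathcal N_k$ is a sheaf on $\{s=0\}=U^k$. The sheaf $\mathcal Z_k$ is defined by the same conditions as $\mathcal N_k$, but on $\{s=0\}$, and $j$ is restriction.

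Consider first the polynomial versions $N_k$ and $Z_k'$ of $\mathcal N_k$ and $\mathcal Z_k$, which are modules over $\cc[x_1,\dots,x_k]$. Here $N_k=N_1^{\otimes k}$ and $N_0=\cc$. Elements of $N_1$ have no constant term, so $N_k$ lies in degrees $\geq k$ in $x$. The substitution $v_k=x_k$ gives an exact sequence
\[0\to N_k\to N_{k-1}\otimes\cc[x_k]\otimes T^*\to N_{k-1}\otimes\cc[x_k]\to N_{k-1}\to0,\]
where $x_k$ acts by zero on the last term. Let $H_i$ denote Koszul homology with respect to the components of $s$. On the two middle terms $s$ can replace $x_k$ as a free variable. So their higher homology vanishes, and the map between their $H_0$ has kernel $Z_k'$. Splitting the sequence into two short ones, we obtain $H_i(N_k)\cong H_{i+2}(N_{k-1})$ for $i\geq1$, and an exact sequence
\[0\to H_2(N_{k-1})\to N_k/(s)N_k\stackrel{j}{\to}Z_k'\to H_1(N_{k-1})\to0.\]
Since $H_i(N_0)=\Lambda^iT^*$, the kernel of $j$ is isomorphic to $\Lambda^{2k}T^*$ and the cokernel to $\Lambda^{2k-1}T^*$. All $x_i$ act on them by zero.

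For $\beta\in\Lambda^{2k}T^*$ and $\alpha\in\Lambda^{2k-1}T^*$ consider
\[F_\beta=\beta(x_1,v_1,\dots,x_k,v_k)\in N_k,\qquad F_\alpha=\alpha(v_1,x_1,v_2,\dots,x_{k-1},v_k)\in Z_k'.\]
The first vanishes on $s=0$ and has degree $k$, while $(s)N_k$ lies in degrees $>k$. The second has degree $k-1$, while the image of $j$ lies in degrees $\geq k$. By counting dimensions, the $F_\beta$ make up the kernel of $j$, and the $F_\alpha$ form a complement to its image.

Analytic local rings are flat over polynomial rings. Hence the sheaf map $j$ is bijective off the diagonal. Along the diagonal its kernel and cokernel are represented uniquely by the $F_\beta$ and $F_\alpha$, where $\beta$ and $\alpha$ are now germs of holomorphic forms evaluated at $w_0$.

The operation $\sigma$ involves $k-1$ derivatives. It therefore annihilates germs which vanish to order $k$ on the diagonal, in particular the image of $j$. In $\sigma(F_\alpha)$ all derivatives must fall on the $x_i$. The derivative in $w_0$ falls on $x_1$, so that in $w_1$ falls on $x_2$, and so on. In homogeneous coordinates each argument of $\alpha$ becomes $d(z/\ell(z))$. Thus $\sigma(F_\alpha)$ is a form on $U$, equal to a fixed nonzero multiple of $\alpha$. In the same way $\eps$ annihilates $(s)\mathcal N_k$ and takes values in forms on $U$, and $\eps(F_\beta)$ is a fixed nonzero multiple of $\beta$.

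Finally, modulo terms of order $k$, the relation $x_k=-x_1-\cdots-x_{k-1}$ gives, for $k\geq2$,
\[tF_\alpha=\alpha(v_2,x_2,\dots,v_k,x_k,v_1)=\alpha(v_2,x_2,\dots,v_k,v_1,x_1)=F_\alpha.\]
Hence $\sigma t=\sigma$.
\end{proof}

If $G$ has order $\geq k+1$, then $G_{k+1}$ is a section of $\mathcal G_k$. We write $m_k(G)$ for its class in $M_k$.

\begin{lem}\label{lead}
{\rm (a)} Every element of $M_k$ is $m_k(G)$ for some $G$ of order $\geq k+1$.

{\rm (b)} If $m_k(G)=0$, there are $\lambda^R,\mu^L$ of order $\geq k+1$ such that $G-\lambda^R-\mu^L$ has order $\geq k+2$.

{\rm (c)} For $k\geq1$ and $F\in Z_k$ there are $\lambda^R,\mu^L$ of order $\geq k$ with $\lambda^R_k=\mu^L_k=F$. The class $m=m_k(\lambda^R-\mu^L)$ satisfies $jm=(1-t)F$ and $\eps(m)=-2\,d\sigma(F)$.
\end{lem}
\begin{proof}
By Theorem B, a section of $\mathcal M_k$ lifts to $\mathcal G_k$, and a section of $\mathcal G_k^R+\mathcal G_k^L$ is a sum of sections of the two summands. By Lemmas \ref{strings} and \ref{extend}, sections of $\mathcal G_k$, $\mathcal G_k^R$ and $\mathcal G_k^L$ are the leading terms of elements $G$, $\lambda^R$ and $\mu^L$ of order $\geq k+1$. This proves (a), (b) and the existence in (c). Cancellation gives $j\lambda^R_{k+1}=\lambda^R_k$ and $j\mu^L_{k+1}=t\mu^L_k$, so $jm=(1-t)F$. By (\ref{eG}) and Lemma \ref{ident}, $\eps(m)=e_k(b\lambda)=-2\,d\sigma(F)$.
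\end{proof}

The next two lemmas show that de Rham classes are the only obstructions to raising the order.

\begin{lem}\label{odd}
Let $k\geq1$ and let $G$ have order $\geq k+1$. Suppose that $B\psi_G=0$ and that every $e_i(\psi_G)$ is exact on $U$. Then $G=\lambda^R+\mu^L$, with both terms of order $\geq k$.
\end{lem}
\begin{proof}
By Lemma \ref{descent}, the two hypotheses on $\psi_G$ persist when elements $\lambda^R$ or $\mu^L$ are subtracted from $G$. By (\ref{BG}), $jm_k(G)$ is annihilated by $1+t+\cdots+t^{k-1}$, so it equals $(1-t)F$ for some $F\in Z_k$. After subtracting the element $\lambda^R-\mu^L$ of Lemma \ref{lead}(c), we may assume $jm_k(G)=0$.

Now $\eps(m_k(G))=e_k(\psi_G)=-2\,d\alpha$ for some $\alpha\in\Omega^{2k-1}(U)$. By Lemma \ref{local} and averaging, $\alpha=\sigma(F')$ for some $F'\in Z_k$ with $tF'=F'$. Subtracting the element attached to $F'$ gives $jm_k(G)=0$ and $\eps(m_k(G))=0$, hence $m_k(G)=0$. Lemma \ref{lead}(b) then raises the order of $G$ to at least $k+2$. All the subtracted terms have order $\geq k$. Repeat this with $k+1,k+2,\dots$ and sum.
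\end{proof}

\begin{lem}\label{even}
Let $\tau$ be a trace of order $\geq k$ with $\tau(1)=0$, and suppose that every $\tau(\omega^{2i-1})$ is exact on $U$. Then $\tau=B\psi_G$ with $G$ of order $\geq k$. If $\tau(\omega^{2k-1})=0$, then $G$ can be taken of order $\geq k+1$.
\end{lem}
\begin{proof}
The leading term $F=\tau^R_k$ lies in $Z_k$, and $tF=F$. Write $\sigma(F)=\tau(\omega^{2k-1})=(2k-1)d\beta$ with $\beta\in\Omega^{2k-2}(U)$. Choose $G$ of order $\geq k$ with $jm_{k-1}(G)=0$ and $\eps(m_{k-1}(G))=\beta$, taking $G=0$ if $\sigma(F)=0$. By Lemmas \ref{formulas} and \ref{ident}, $B\psi_G$ has order $\geq k$ and $B\psi_G(\omega^{2k-1})=(2k-1)d\beta$. After subtracting it we may assume $\sigma(F)=0$.

Then $F=jm$ for some $m\in M_k$. Choose $G'$ of order $\geq k+1$ with $m_k(G')=-m/k$. By (\ref{BG}), $\tau-B\psi_{G'}$ has order $\geq k+1$, and by Lemma \ref{descent} its forms are still exact on $U$. Repeat and sum. This is legitimate because each component of $B\psi_G$ depends on only two components of $G$.
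\end{proof}

These lemmas yield the main theorem.

\begin{thm}\label{main}
Let $U\subset\pn$ be a nonempty Stein open set, and let $\rr=\rr(U)$.

{\rm (a)} Let $\alpha_q\in\Omega^q(U)$, $q\geq0$, be closed forms with $\alpha_0(o)=0$. Then there are a trace $\tau$ with $\tau(1)=0$ and a cyclic $1$-cocycle $\psi$ on $\rr$ such that
\[\tau(\omega^{2k+1})=\alpha_{2k+1},\qquad e_k(\psi)=\alpha_{2k}\qquad\text{for all }k\geq0.\]

{\rm (b)} The maps $\tau\mapsto\sum_k[\tau(\omega^{2k+1})]$ and $\psi\mapsto\sum_k[e_k(\psi)]$ give isomorphisms
\[\frac{\{\text{traces with }\tau(1)=0\}}{B(HH^1(\rr))}\cong H^{\rm odd}(U),\qquad
\frac{\{\text{cyclic $1$-cocycles}\}}{\{b\lambda:\lambda(1)=0\}}\cong\widetilde H^{\rm ev}(U).\]

{\rm (c)} For $p\geq1$ the space $HC^p(\rr)$ is given by {\rm(\ref{HC})}. Up to a nonzero constant, $\kappa$ is the projection to degree $p+1$ followed by $\pi^*$. In particular
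\[\kappa\big(HC^p(\rr)\big)=\pi^*H^{p+1}(U).\]
\end{thm}
\begin{proof}
(a) It suffices to realize one closed form by a cocycle whose forms of lower degree vanish. Finitely many successive corrections then give (a).

Let $\alpha\in\Omega^{2k-1}(U)$ be closed. Choose $F\in Z_k$ with $tF=F$ and $\sigma(F)=\alpha$, and take $\lambda,\mu$ as in Lemma \ref{lead}(c). Then $m_k(\lambda^R-\mu^L)$ is annihilated by both $j$ and $\eps$, so it is zero. By Lemma \ref{lead}(b), we can change $\lambda^R$ and $\mu^L$ by terms of order $\geq k+1$ so that $G=\lambda^R-\mu^L$ has order $\geq k+2$. Since $\psi_G=b\lambda$, Lemma \ref{descent} shows that Lemma \ref{odd} applies. A further change of order $\geq k+1$ therefore gives $\lambda^R=\mu^L$. Setting $v=o$ shows that $\lambda=\mu$, and so $\lambda(xa(v))=\lambda(a(v)x)$ for all $x$ and $v$. The same then holds for the inverses $r(w)$, so $\lambda$ is a trace. It has order $\geq k$, and $\lambda(\omega^{2k-1})=\sigma(F)=\alpha$.

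Let $\beta\in\Omega^{2k}(U)$ be closed, with $\beta(o)=0$ if $k=0$. Choose $G$ of order $\geq k+1$ with $jm_k(G)=0$ and $\eps(m_k(G))=\beta$. Then $e_k(\psi_G)=\beta$, and $e_i(\psi_G)=0$ for $i<k$. The trace $B\psi_G$ has order $\geq k+1$, its forms are exact on $U$, and $B\psi_G(\omega^{2k+1})=(2k+1)d\beta=0$. By Lemma \ref{even} it equals $B\psi_{G'}$ with $G'$ of order $\geq k+2$. So $\psi_{G-G'}$ is cyclic, and it has the same forms $e_0,\dots,e_k$ as $\psi_G$.

(b) The maps are well defined by Lemma \ref{descent} and surjective by (a). The first is injective by Lemma \ref{even}. Suppose that $\psi$ is cyclic and maps to zero, and let $G(x,v)=\psi(x,a(v))$. Then $\eps(m_0(G))=e_0(\psi)=0$. Lemmas \ref{lead}(b) and \ref{odd} give $G=\lambda^R+\mu^L$, so $\psi=b\lambda$ with $\lambda(1)=0$.

(c) By Lemma \ref{extend} there is a functional $\lambda_0$ with $\lambda_0(1)=1$. The space $HC^1(\rr)$ is the second quotient in (b) modulo $b\lambda_0$, whose image is $2(c+c^2+\cdots)$. A trace $\tau_0$ with $\tau_0(1)=1$ exists if and only if $b\lambda_0=b\lambda$ for some $\lambda$ with $\lambda(1)=0$. By (b) this means $c=0$. In that case (a) allows us to arrange $\tau_0(\omega^{2k+1})=0$ for all $k\geq1$, and we let $\tau_0$ span the summand $\cc$ in (\ref{HC}). The claims now follow from Lemma \ref{free} and (\ref{kS}).
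\end{proof}

\begin{corr}\label{range}
Let $A$ be a tuple in a Banach algebra $\bb$, with $U=p^c(A)\neq\emptyset$. Then $\kappa(HC^p(\bb))\subset\pi^*H^{p+1}(U)$ for $p\geq1$, and equality holds for the universal pencil with the same spectrum. If $U$ is connected, then $\kappa(HC^*(\rr))$ generates the unital ring $H^*(P^c(A))$ if and only if $c=0$.
\end{corr}
\begin{proof}
The first claim holds because $\kappa$ factors through $HC^*(\rr)$. If $c=0$, then by the Leray--Hirsch theorem $H^*(\hu)$ is generated by $\pi^*H^*(U)$ and $[\tau_0(\omega)]$. If $c\neq0$, all traces vanish at $1$, so the range of $\kappa$ lies in the subring $\pi^*H^*(U)$. This subring is proper by the Gysin sequence, since $c$ is nilpotent.
\end{proof}

In the setting of entire functions, in which [CY] works, no class is missed.

\begin{corr}\label{entire}
Let $f$ be an entire function on $\cc^n$ with values in a Banach algebra $\bb$, and suppose that the set $\sigma^c(f)$ where it is invertible is nonempty. Then $f$ lifts to an entire function with values in $\bb\times\rr(\sigma^c(f))$, invertible on the same set, for which
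\[\kappa:\ HC^p\big(\bb\times\rr(\sigma^c(f))\big)\longrightarrow H^{p+1}(\sigma^c(f))\]
is surjective for every $p\geq0$.
\end{corr}
\begin{proof}
The set $\sigma^c(f)\subset\cc^n\subset\mathbb P^n$ is holomorphically convex, since $\|f^{-1}\|$ tends to infinity at its boundary in $\cc^n$. Take the function $(f(z),a(1,z))$, and pull back the identities of Theorem \ref{main}(a) by $z\mapsto(1,z)$.
\end{proof}

\begin{exam}
For even $n$, the high-order Jacobi formula of {\rm [CY]} reads $\tau(\omega^{n-1})=q(z)s(z)$, where $s=-\iota(dz_1\wedge\cdots\wedge dz_n)$ and $q$ is holomorphic and homogeneous of degree $-n$. Every holomorphic $(n-1)$-form on $U$ is closed. So by Theorem \ref{main}(a), every such function $q$ on $\hu$ occurs for some trace on $\rr$.
\end{exam}

\section{The Banach algebra case}

Projective spectra are usually studied in Banach algebras, so it is natural to ask how much of the universal range is available there.

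\begin{thm}\label{banach}
Let $A$ be a tuple in a Banach algebra $\bb$ with $U=p^c(A)\neq\emptyset$, and let $\Sigma$ be a countable set of classes of positive degree in $H^*(U)$. Then there are a Banach algebra $\widetilde\bb$, a tuple $\widetilde A$ in it with $P(\widetilde A)=P(A)$, and a continuous homomorphism $\widetilde\bb\to\bb$ taking $\widetilde A$ to $A$, such that $\pi^*\Sigma\subset\kappa(HC^*(\widetilde\bb))$.

For $p\geq1$, one can arrange $\kappa(HC^p(\widetilde\bb))=\pi^*H^{p+1}(U)$ if and only if the latter space is finite dimensional.
\end{thm}

The proof rests on three lemmas. For a smooth map $g$ into the invertible group $GL(D)$ of a Banach algebra, write $\kappa_g(\phi)=\phi(g^{-1}dg,\dots,g^{-1}dg)$. If $\phi$ is a cyclic cocycle, this is the pull-back of a left invariant form on $GL(D)$, which is closed by the computation in [CY]. So its class depends only on the homotopy class of $g$.

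\begin{lem}\label{oka}
There are a Banach algebra $D$ and a holomorphic map $g:U\to GL(D)$ such that $\Sigma\subset\kappa_g(HC^*(D))$.
\end{lem}
\begin{proof}
We may assume that $\Sigma$ consists of real classes $\alpha_1,\alpha_2,\dots$. On $U\times S^1$ put $\beta_i=\alpha_i\times1$ if $\alpha_i$ has odd degree, and $\beta_i=\alpha_i\times[dt]$ otherwise. The integral homology of $U\times S^1$ is countable. So after rescaling the $\alpha_i$, the periods of the $\beta_i$ over any fixed cycle form a bounded sequence. The $\beta_i$ are then the coordinates of odd classes with coefficients in the space $\ell^\infty_{\mathbb R}$ of bounded real sequences.

Let $M$ be the von Neumann algebra of bounded sequences in a II$_1$ factor, and let $\tr=(\tr_i)$ be its center-valued trace. Then $K_1(M)=0$, and $\tr$ identifies $K_0(M)$ with $\ell^\infty_{\mathbb R}$ (cf. [Bl]). Let $J_0$ be the Banach algebra of infinite matrices over $M$ whose entries have summable norms, and let $\Gamma$ be the group of invertible elements $1+x$ with $x\in J_0$. We extend $\tr$ to $J_0$, and by zero on the adjoined unit.

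By truncation of matrices, $GL_\infty(M)\to\Gamma$ is a weak equivalence. Bott periodicity thus gives $\pi_q(\Gamma)=0$ for even $q$, and $\pi_q(\Gamma)=K_0(M)$ for odd $q$. A projection $e$ corresponds to $u_q\otimes e+1\otimes(1-e)$, where $u_q$ generates $\pi_q$ of the stable unitary group. For odd $q$, scale the closed form $\tr((g^{-1}dg)^q)$ on $\Gamma$ so that its period over $u_q\otimes1$ is $1$. Its period over the element attached to $e$ is then $\tr(e)$. All its periods are real, as one sees by deforming cycles into unitary groups. These forms therefore define a map from $\Gamma$ to the product of Eilenberg--MacLane spaces $\prod_{q\ \rm odd}K(\ell^\infty_{\mathbb R},q)$ which is bijective on homotopy groups. Hence there is a smooth $g:U\times S^1\to\Gamma$ such that, for each $i$ and $q=\deg\beta_i$, the form $\tr_i((g^{-1}dg)^q)$ represents a nonzero multiple of $\beta_i$.

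Regard $g$ as a map from $U$ to $GL(D)$, where $D=C^1(S^1,\cc\oplus J_0)$. If $\alpha_i$ has odd degree, it is realized by (\ref{kS}), using the trace $x\mapsto\tr_i(x(0))$. If it has degree $2k$, use the cyclic cocycle $\psi(x,y)=\int\tr_i(xy')\,dt$. With $\omega=g^{-1}d_Ug$ and $\nu=g^{-1}\partial_tg$ we have $\partial_t\omega=d_U\nu+[\omega,\nu]$, whence
\[e_k(\psi)=\int\tr_i(\omega^{2k}\nu)\,dt-d\int\tr_i(\omega^{2k-1}\nu)\,dt.\]
The first term is a nonzero multiple of the integral of $\tr_i((\omega+\nu\,dt)^{2k+1})$ over $S^1$, so it represents a nonzero multiple of $\alpha_i$.

Finally, by Bungart's Oka principle [Bu], every continuous map from a Stein manifold to $GL(D)$ is homotopic to a holomorphic one.
\end{proof}

We keep the notation of Example \ref{stein}. Multi-indices $\gamma$ have finitely many nonzero entries, and $h^\gamma=\prod_s h_s^{\gamma_s}$.

\begin{lem}\label{series}
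Every holomorphic function from $U$ to a Banach space $D$ can be written as $\sum_\gamma f_\gamma h^\gamma$, where $f_\gamma\in D$ and $\sum_\gamma\|f_\gamma\|\,l^{|\gamma|}<\infty$ for every $l>0$.
\end{lem}
\begin{proof}
The scalar families $(f_\gamma)$ of this kind form a Fr\'echet space $E$, which maps continuously to $\mathcal O(U)$. It suffices to show that this map is onto, since the projective tensor product with $D$ preserves surjections of Fr\'echet spaces, and $\mathcal O(U)\widehat\otimes D=\mathcal O(U,D)$. A continuous linear map of Fr\'echet spaces is onto if preimages of bounded sets under its transpose are bounded [MV, 26.1]. So fix $l>0$ and $f\in\mathcal O(U)$. We must bound $|\mu(f)|$ uniformly over all $\mu\in\mathcal O(U)'$ such that $|\mu(h^\gamma)|\leq l^{|\gamma|}$ for every $\gamma$.

For $u>0$ let $Y(u,N)=\{\rho<u+1,\ |h_s|<u\text{ for }s\leq N\}$. This set contains $\{\rho<u\}$. By compactness of $\{\rho\leq u+1\}$, for all large $N$ the map $h=(h_1,\dots,h_N)$ embeds $Y(u,N)$ as a closed submanifold of the polydisc $\Delta^N_u$ of radius $u$. By Theorem B we can therefore fix $N_0$ and $F_0=\sum f_\gamma x^\gamma\in\mathcal O(\Delta^{N_0}_{l+2})$ with $f=F_0\circ h$ on $\{\rho<l+2\}$. We claim that $|\mu(f)|\leq\sum|f_\gamma|\,l^{|\gamma|}$.

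Given $\mu$, choose $u>l+2$ so that $\mu$ is continuous for the supremum over $\{\rho\leq u-1\}$. Take $N\geq N_0$ so large that $Y=Y(u,N)$ is embedded as above, and that $\rho<l+2$ on $Y\cap h^{-1}(\Delta^N_{l+1})$. Write $f=F\circ h$ on $Y$, with $F\in\mathcal O(\Delta^N_u)$. The rule $\hat\mu(x^\gamma)=\mu(h^\gamma)$ defines a continuous functional on $\mathcal O(\Delta^N_{l+1})$. Taylor expansion shows that $\hat\mu(F)=\mu(f)$, and that $\hat\mu$ annihilates the functions in $\mathcal O(\Delta^N_u)$ which vanish on $h(Y)$. By the Oka--Weil theorem for coherent sheaves, these are dense among the functions in $\mathcal O(\Delta^N_{l+1})$ which vanish on $h(Y)\cap\Delta^N_{l+1}$. One such function is $F-F_0$. So $\mu(f)=\hat\mu(F_0)$, which proves the claim.
\end{proof}

\begin{lem}\label{linear}
For every Banach algebra $D$ and holomorphic $g:U\to GL(D)$, there is a linear pencil $A'(z)$ in a Banach algebra $\bb_1$, invertible on $\hu$, such that $\pi^*\kappa_g(HC^p(D))\subset\kappa_{A'}(HC^p(\bb_1))$ for all $p$.
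\end{lem}
\begin{proof}
Expand $g-1=\sum f_\gamma h^\gamma$ as in Lemma \ref{series}. Put $\delta_0=1$ and $\delta_k=1/k+2(\sum_{|\gamma|=k}\|f_\gamma\|)^{1/k}$. Then $\delta_k\to0$ and $\sum_\gamma\delta_{|\gamma|}^{-|\gamma|}\|f_\gamma\|<\infty$. We have $h_s=\xi_s(z)(R(z))$, where $\xi_s(z)\in\bb^*$ is linear in $z$ and has norm at most $|z|_\infty$. Also $1=\xi_0(z)(R(z))$, where $\xi_0(z)=\lambda(A(z)\,\cdot\,)$ for a fixed $\lambda\in\bb^*$ with $\lambda(I)=1$.

For $h^\gamma=h_{s_1}\cdots h_{s_k}$, define a pencil on the $\ell^1$-sum $X_\gamma=\bb^{k+1}$ by
\[(L_\gamma(z)x)_0=A(z)x_0,\qquad (L_\gamma(z)x)_i=A(z)x_i-\delta_k\,\xi_{s_i}(z)(x_{i-1})I\quad(1\leq i\leq k).\]
It is invertible on $\hu$, and $\|L_\gamma(z)^{-1}\|\leq\|R(z)\|\sum_{i\leq k}(\delta_k\rho(z))^i$. For fixed $z$ this is bounded in $\gamma$. With $y_\gamma=(I,0,\dots,0)$, the last coordinate of $L_\gamma(z)^{-1}y_\gamma$ is $\delta_k^kh^\gamma R(z)$.

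Let $X$ be the $\ell^1$-sum of the $X_\gamma$, and let $L=\bigoplus L_\gamma$. Let $\eta(z)\in X^*$ be the sum of $\xi_0(z)$ over the last coordinates of the $X_\gamma$, and let $y=\sum\delta_{|\gamma|}^{-|\gamma|}y_\gamma\otimes f_\gamma\in X\widehat\otimes D$. Then $L$ is a bounded linear pencil, invertible on $\hu$, and
\[g=1+\eta u,\qquad\text{where }u(z)=L(z)^{-1}y.\]

Give $J=X\widehat\otimes D\widehat\otimes X^*$ the product $(x\otimes f\otimes\xi)(x'\otimes f'\otimes\xi')=\xi(x')\,x\otimes ff'\otimes\xi'$. The algebra $\mathcal L(X)$ of bounded operators acts on both sides of $J$, and we form the semidirect product $\bb_1=\mathcal L(X)\oplus J$. Write elementary tensors of $J$ as $T\otimes f$ with $T$ of rank one, and elements of $\mathcal L(X)$ as $T\otimes1$. For a cyclic $p$-cocycle $\phi$ on $D$ put
\[\tilde\phi(T_0\otimes f_0,\dots,T_p\otimes f_p)=\operatorname{Tr}(T_0\cdots T_p)\,\phi(f_0,\dots,f_p)\]
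if at least one argument is in $J$, and $\tilde\phi=0$ if all are in $\mathcal L(X)$. This is a bounded cyclic cochain on $\bb_1$. It is a cocycle: if some argument is in $J$, then $b\tilde\phi$ is a multiple of $b\phi=0$, and otherwise all its terms vanish.

Let $A'(z)=L(z)+y\eta(z)=L(z)(1+u\eta)$. The algebra $\bb_1$ and the cocycle $\tilde\phi$ are corners of the ones built in the same way from $X\oplus\cc$. In the larger algebra
\[\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1+u\eta&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}
=\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+\eta u\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}.\]
Hence $A'$ is invertible on $\hu$, and $\operatorname{diag}(A',1)$ is homotopic to $\operatorname{diag}(L,1+\eta u)$. The Maurer--Cartan form of the latter is $\operatorname{diag}(L^{-1}dL,\,g^{-1}dg)$. When $\tilde\phi$ is applied to it, the terms involving only $L$ vanish by definition, and the mixed terms vanish because the two blocks have product zero. Therefore $[\kappa_{A'}(\tilde\phi)]=\pi^*[\kappa_g(\phi)]$.
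\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Apply Lemma \ref{linear} to the map of Lemma \ref{oka}, and take $\widetilde A(z)=(A(z),A'(z))$ in $\widetilde\bb=\bb\times\bb_1$. This proves the first statement. Together with Corollary \ref{range}, it gives equality when $\pi^*H^{p+1}(U)$ is finite dimensional.

If this space is infinite dimensional, there are smooth $(p+1)$-cycles $\zeta_1,\zeta_2,\dots$ in $\hu$ whose images in $H_{p+1}(U,\cc)$ are linearly independent. Every sequence of numbers is then the sequence of periods over the $\zeta_i$ of a class in $\pi^*H^{p+1}(U)$. But for a pencil in a Banach algebra there are constants $C_i>0$ with $|\int_{\zeta_i}\kappa(\phi)|\leq C_i\|\phi\|$ for all $\phi$. So a class with periods $iC_i$ is not in the range of $\kappa$.
\end{proof}

\begin{corr}
Let $A$ be any tuple of $k\times k$ matrices with $\det A(z)\not\equiv0$. Then $A$ lifts to a tuple in a Banach algebra, with the same projective spectrum, for which the range of $\kappa$ generates the unital ring $H^*(P^c(A))$.
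\end{corr}
\begin{proof}
The hypersurface complement $U=p^c(A)$ is connected and has finite Betti numbers. Let $\Sigma$ span its cohomology in positive degrees. The matrix trace, pulled back to $\widetilde\bb$, gives the class of $d\log\det A(z)$, which is nonzero on the fibers of $\pi$. The Leray--Hirsch theorem completes the proof.
\end{proof}

In particular, both classes of degree two in Example \ref{cubic} come from bounded cyclic $1$-cocycles.

\begin{thebibliography}{GKL}

\bibitem[Bl]{Bl} B. Blackadar, {\em $K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem[Br]{Br} E. Brieskorn, {\em Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973.

\bibitem[Bu]{Bu} L. Bungart, {\em On analytic fiber bundles I}, Topology {\bf 7} (1968), 55--68.

\bibitem[CY]{CY} P. Cade and R. Yang, {\em Projective spectrum and cyclic cohomology}, J. Funct. Anal. {\bf 265} (2013); arXiv:1312.6569.

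\bibitem[Co]{Co} A. Connes, {\em Non-commutative differential geometry}, Publ. Math. IH\'ES {\bf 62} (1985).

\bibitem[CQ]{CQ} J. Cuntz and D. Quillen, {\em Cyclic homology and nonsingularity}, J. Amer. Math. Soc. {\bf 8} (1995), 373--442.

\bibitem[DY]{DY} R. G. Douglas and R. Yang, {\em Hermitian geometry on resolvent set (I)}, arXiv:1608.05990.

\bibitem[GKL]{GKL} I. Gohberg, M. A. Kaashoek and D. C. Lay, {\em Equivalence, linearization, and decomposition of holomorphic operator functions}, J. Funct. Anal. {\bf 28} (1978), 102--144.

\bibitem[Ho]{Ho} L. H\"ormander, {\em An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[KV]{KV} D. S. Kaliuzhnyi-Verbovetskyi and V. Vinnikov, {\em Foundations of free noncommutative function theory}, Amer. Math. Soc., 2014.

\bibitem[LW]{LW} C. Li and K. Wang, preprint on the joint projective spectrum of dihedral type groups, arXiv:2308.09930.

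\bibitem[MV]{MV} R. Meise and D. Vogt, {\em Introduction to functional analysis}, Oxford Univ. Press, 1997.

\bibitem[Mi]{Mi} B. Mitiagin, {\em Linearization of holomorphic operator functions I, II}, Integral Equations Operator Theory {\bf 1} (1978).

\bibitem[Qu]{Qu} D. Quillen, {\em Cyclic cohomology and algebra extensions}, $K$-Theory {\bf 3} (1989), 205--246.

\bibitem[Ta]{Ta} J. L. Taylor, {\em A general framework for a multi-operator functional calculus}, Adv. Math. {\bf 9} (1972), 183--252.

\bibitem[Vo]{Vo} D. Voiculescu, {\em Free analysis questions I: duality transform for the coalgebra of $\partial_{X:B}$}, Int. Math. Res. Not. (2004); arXiv:math/0306172.

\bibitem[Ya]{Ya} R. Yang, {\em Projective spectrum in Banach algebras}, J. Topol. Anal. {\bf 1} (2009); arXiv:0804.0387.

\end{thebibliography}
\end{document}
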